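\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\title{Power spectrum of the circular unitary ensemble:\\ An elementary proof of the limiting law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Riser and Kanzieper which expresses the large-$N$ power spectrum of ${\rm CUE}(N)$ through a fifth Painlev\'e transcendent. A comparison of ${\rm CUE}(N)$ with ${\rm CUE}(N+1)$ shows that lengthening an arc by one mean spacing multiplies the generating function of its eigenvalue count by $e^{i\omega}$, up to an integrable error. The limiting law then follows by telescoping. No Riemann--Hilbert analysis, Fisher--Hartwig asymptotics or Painlev\'e connection formula is used. In its Fredholm determinant form, the law is also proved at the Nyquist frequency.
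\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Brief overview and motivation}

An ordered spectrum can be read as a time series, and one may ask how its fluctuations are distributed over frequencies. Odlyzko~\cite{Od} did so for the zeros of the Riemann zeta function, and Rela\~no {\it et al.}~\cite{Rel} for quantum energy levels. This paper concerns the circular unitary ensemble ${\rm CUE}(N)$ of Haar distributed $N\times N$ unitary matrices.

\begin{definition}\label{def-ps}
Let $0\le\theta_1\le\dots\le\theta_N<2\pi$ be the ${\rm CUE}(N)$ eigen-angles, and let $x_\ell=N\theta_\ell/2\pi$ be the unfolded levels. Write $\langle\cdot\rangle$ for expectation and $\delta x_\ell=x_\ell-\langle x_\ell\rangle$. The {\it power spectrum} is
\begin{equation}
S_N(\omega)=\frac1N\sum_{\ell,m=1}^N\langle\delta x_\ell\,\delta x_m\rangle\,e^{i\omega(\ell-m)}.
\end{equation}
\hfill$\blacksquare$
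\end{definition}

Following work with Osipov on a conditioned version of the ensemble~\cite{ROK}, Riser and Kanzieper~\cite{RK} determined the limit of $S_N(\omega)$ for $0<\omega<\pi$. Forrester and Witte~\cite{FW} have since studied the orthogonal and symplectic analogues, and Ref.~\cite{TRK} applies the limiting law to the variances of ordered levels.

At finite $N$, the power spectrum is given by integrals over $L$ of the generating function $\Phi_N(L)$ of the number of levels in an arc of length $L$. Convergence of $\Phi_N(L)$ at fixed $L$ is classical. The difficulty is that $\Phi_N(L)$ decays only as a small power of $L$, so long arcs must be discarded by means of oscillations, uniformly in $N$. In Ref.~\cite{RK} this is done with the asymptotics of Toeplitz determinants with merging Fisher--Hartwig singularities, which Claeys and Krasovsky~\cite{CK} obtained by Riemann--Hilbert analysis. We know of no earlier proof which avoids those asymptotics. Here they are replaced by one elementary inequality.

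\subsection{Main results and discussion}

Throughout the paper $0<\omega\le\pi$ is fixed, and
\begin{equation}
z=e^{i\omega},\qquad \zeta=1-z,\qquad c=\frac{|\zeta|^2}{2\pi^2}=\frac{2\sin^2(\omega/2)}{\pi^2}.
\end{equation}
For $0\le L\le N$, let $n_N(L)$ be the number of levels $x_\ell\le L$, and put $\Phi_N(L)=\langle z^{n_N(L)}\rangle$.

\medskip\noindent
{\bf First (central) result.}---We give a new proof of Theorem~1.2 of Ref.~\cite{RK}.

\begin{theorem}[Riser and Kanzieper]\label{thm-pv}
Let $0<\omega<\pi$. The $\sigma$-form of the fifth Painlev\'e equation,
\begin{equation}\label{pv}
(t\sigma_0'')^2+(t\sigma_0'-\sigma_0)\big(t\sigma_0'-\sigma_0+4(\sigma_0')^2\big)=0,
\end{equation}
has a unique solution $\sigma_0(t;\zeta)$ which is analytic at $t=0$ and satisfies
\begin{equation}\label{bc}
\sigma_0(t;\zeta)=-\frac{\zeta t}{2\pi}-\Big(\frac{\zeta t}{2\pi}\Big)^2+\mathcal O(t^3)\quad\text{as }t\to0.
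\end{equation}
This solution continues analytically along $[0,\infty)$, and
\begin{equation}\label{law-pv}
\lim_{N\to\infty}S_N(\omega)=\frac{1}{4\pi\sin^2(\omega/2)}\,\re\int_0^\infty d\lambda\,\exp\left(\int_0^\lambda\frac{dt}{t}\,\sigma_0(t;\zeta)\right),
\end{equation}
where the outer integral converges as an improper integral.
\end{theorem}

\noindent
{\bf Second result.}---The proof goes through the following form of the law, which holds at the Nyquist frequency $\omega=\pi$ as well.

\begin{theorem}\label{thm-fred}
Let $\hat K_\infty^L$ be the operator on $L^2(0,L)$ with kernel $K_\infty(x-y)$, where $K_\infty(s)=\sin(\pi s)/\pi s$, and let $\Phi_\infty(L)=\det(1-\zeta\hat K_\infty^L)$. For $0<\omega\le\pi$,
\begin{equation}\label{law-fred}
\lim_{N\to\infty}S_N(\omega)=\frac{2}{|\zeta|^2}\,\re\int_0^\infty dL\,\Phi_\infty(L),
\end{equation}
where the integral converges as an improper integral.
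\end{theorem}

\noindent
{\bf Third result.}---The inequality which controls the oscillations is the following.

\begin{proposition}\label{prop-shift}
For $0<L<N-1$ and $d=\min(L,N-1-L)$,
\begin{equation}\label{shift}
|\Phi_N(L+1)-z\,\Phi_N(L)|\le 3\,d^{-1-c}.
\end{equation}
\end{proposition}

The idea is to insert a unit of length into the arc and one more level into the ensemble. The complementary arc keeps its length, and its counting statistics hardly change. The extra level is therefore counted in the enlarged arc, which gives the factor $z$. Since $z\ne1$, integrating Eq.~(\ref{shift}) bounds the tails of $\int\Phi_N$.

\begin{remark}
Several ingredients are known. The master formula of Proposition~\ref{prop-master} and the symmetry Eq.~(\ref{mirror}) appear in Ref.~\cite{RK}; both are rederived below. Lemmas~\ref{lem-var} and~\ref{lem-det} are versions of standard estimates for the number variance~\cite{Mehta} and for determinants~\cite{Simon}. Meckes and Meckes~\cite{MM} compared ${\rm CUE}$ counting functions of different dimensions through their kernels. The closest antecedent of Lemma~\ref{lem-trace} is the work of Cai~\cite{Cai}, who bounds the trace-norm distance between the ${\rm CUE}$ and sine kernels by expanding the cosecant and splitting the result into rank-one operators. We use the same device with an integral in place of the series. The new step is to combine the comparison of {\it consecutive} dimensions with the passage to the complementary arc.
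\hfill$\blacksquare$
\end{remark}

\section{Power spectrum for ${\rm CUE}(N)$}

\subsection{Basic definitions}

We use two textbook facts about ${\rm CUE}(N)$, see Refs.~\cite{Mehta,For}.

(i) The levels form a determinantal process on $(0,N)$ with kernel $K_N(x-y)$, where
\begin{equation}
K_N(s)=\frac{\sin(\pi s)}{N\sin(\pi s/N)}.
\end{equation}
This is the kernel of an orthogonal projection of rank $N$ in $L^2(0,N)$. Its compression $\hat K_N^L$ to $L^2(0,L)$ has finite rank and satisfies $0\le\hat K_N^L\le1$, and
\begin{equation}\label{fred}
\Phi_N(L)=\det(1-\zeta\hat K_N^L).
\end{equation}

(ii) The ensemble is invariant under rotations, so $n_N(x)-n_N(y)$ has the law of $n_N(x-y)$ for $0\le y\le x\le N$. Taking $x=N$ and $y=L$ gives
\begin{equation}\label{mirror}
\Phi_N(N-L)=z^N\,\overline{\Phi_N(L)}.
\end{equation}

\subsection{Master formula}

\begin{proposition}\label{prop-master}
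Let $F_N(x)=\int_0^x dL\,\Phi_N(L)$. Then
\begin{equation}\label{master}
|\zeta|^2S_N(\omega)=\frac2N\,\re\int_0^Ndx\,F_N(x)-\frac1N\,|F_N(N)|^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $x_\ell>x$ if and only if $\ell>n_N(x)$,
\[
\sum_{\ell=1}^Nz^\ell x_\ell=\int_0^Ndx\sum_{\ell=n_N(x)+1}^Nz^\ell=\frac z\zeta\,(Y-Nz^N),\qquad Y=\int_0^Ndx\,z^{n_N(x)}.
\]
Taking variances yields $N|\zeta|^2S_N(\omega)=\langle|Y|^2\rangle-|\langle Y\rangle|^2$. Here $\langle Y\rangle=F_N(N)$ and, by rotation invariance, $\langle|Y|^2\rangle=2\re\int_0^Ndx\int_0^xdy\,\Phi_N(x-y)=2\re\int_0^Ndx\,F_N(x)$.
\end{proof}

\section{Power spectrum for ${\rm CUE}(\infty)$}

\subsection{Uniform estimates of the generating function}

We write $\|\cdot\|_1$ for the trace norm and set $V(A)=\tr(A-A^2)$.

\begin{lemma}\label{lem-var}
If $0<d\le\min(L,N-L)$, then $V(\hat K_N^L)\ge\pi^{-2}\log d$.
\end{lemma}

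\begin{proof}
The projection property $\int_0^Ndy\,K_N(y-x)^2=K_N(0)$ gives
\[
V(\hat K_N^L)=\int_0^Ldx\int_L^Ndy\,K_N(y-x)^2=\int_0^Nds\,\min(s,N-s,L,N-L)\,K_N(s)^2.
\]
Keep only the intervals $(0,d)$ and $(N-d,N)$, whose contributions are equal, and use $N\sin(\pi s/N)\le\pi s$. This leaves
\[
V(\hat K_N^L)\ge\frac2{\pi^2}\int_0^d\frac{\sin^2(\pi s)}{s}\,ds\ge\frac1{\pi^2}\sum_{1\le k\le d}\frac1k\ge\frac{\log d}{\pi^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-det}
Let $0\le A,B\le1$ be operators of finite rank with $V(A),V(B)\ge v$. Then
\[
|\det(1-\zeta A)|\le e^{-|\zeta|^2v/2},\qquad
|\det(1-\zeta A)-\det(1-\zeta B)|\le4\,\|A-B\|_1\,e^{-|\zeta|^2v/2}.
\]
\end{lemma}

\begin{proof}
Since $\zeta+\bar\zeta=|\zeta|^2$, every $\mu\in[0,1]$ satisfies
\begin{equation}\label{factor}
|1-\zeta\mu|^2=1-|\zeta|^2\mu(1-\mu)\le e^{-|\zeta|^2\mu(1-\mu)}.
\end{equation}
The product over the eigenvalues of $A$ gives the first bound.

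For the second, regard $A$ and $B$ as matrices on the sum of their ranges, and put $A_t=A+t(B-A)$ for $0\le t\le1$. Then $0\le A_t\le1$, and $V(A_t)\ge v$ because $V$ is concave. By Jacobi's formula,
\[
\frac{d}{dt}\det(1-\zeta A_t)=-\zeta\,\tr\big[(B-A)\adj(1-\zeta A_t)\big].
\]
The adjugate is diagonal in an orthonormal eigenbasis of $A_t$. Its entries are $\prod_{j\ne k}(1-\zeta\mu_j)$, where $\mu_j$ are the eigenvalues of $A_t$. Since $\mu_k(1-\mu_k)\le1/4$, Eq.~(\ref{factor}) bounds its operator norm by $e^{-|\zeta|^2(v-1/4)/2}$. Integrate over $t$ and use $|\zeta|e^{|\zeta|^2/8}\le2\sqrt e<4$.
\end{proof}

\begin{lemma}\label{lem-trace}
For $0<L<N$,
\begin{equation}\label{trace}
\|\hat K_N^L-\hat K_{N+1}^L\|_1\le\frac{1}{\pi(N-L)},\qquad
\|\hat K_N^L-\hat K_\infty^L\|_1\le\frac{2L}{\pi(N-L)}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<|s|<N$, the partial fraction expansion of the cosecant reads
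\[
\frac{\pi}{N\sin(\pi s/N)}-\frac1s=\sum_{k=1}^\infty(-1)^{k-1}\Big(\frac1{kN-s}-\frac1{kN+s}\Big)=\int_0^\infty du\,\frac{2\sinh(us)}{e^{Nu}+1}.
\]
The last step uses $1/a=\int_0^\infty du\,e^{-au}$ and dominated convergence. Multiplying by $\sin(\pi s)/\pi$, we obtain
\begin{equation}\label{mixture}
\hat K_N^L-\hat K_\infty^L=\frac2\pi\int_0^\infty du\,\frac{B_u}{e^{Nu}+1},
\end{equation}
where $B_u$ is the operator on $L^2(0,L)$ with kernel $\sin(\pi(x-y))\sinh(u(x-y))$. This kernel is a linear combination, with coefficients of modulus $1/4$, of the four rank-one kernels $e^{(\pm u\pm i\pi)(x-y)}$. Each of those has trace norm
\[
\Big(\int_0^Ldx\,e^{2ux}\int_0^Ldy\,e^{-2uy}\Big)^{1/2}=\frac{\sinh(uL)}{u}.
\]
Hence $\|B_u\|_1\le\sinh(uL)/u\le Le^{uL}$. Thus the integral in Eq.~(\ref{mixture}) converges in trace norm, and the second bound follows. For the first, subtract Eq.~(\ref{mixture}) at $N+1$ from Eq.~(\ref{mixture}) at $N$. By the mean value theorem $0\le(e^{Nu}+1)^{-1}-(e^{(N+1)u}+1)^{-1}\le ue^{-Nu}$, so
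\[
\|\hat K_N^L-\hat K_{N+1}^L\|_1\le\frac2\pi\int_0^\infty du\,e^{-Nu}\sinh(uL)\le\frac1{\pi(N-L)}.\qedhere
\]
\end{proof}

By Eq.~(\ref{fred}), the three lemmas show that, for $0<d\le\min(L,N-L)$,
\begin{equation}\label{two-bounds}
|\Phi_N(L)|\le d^{-c},\qquad|\Phi_{N+1}(L)-\Phi_N(L)|\le\frac4\pi\,d^{-1-c}.
\end{equation}

\medskip\noindent
{\bf Proof of Proposition~\ref{prop-shift}.}---Equation~(\ref{mirror}), used in dimensions $N+1$ and $N$, gives
\[
\Phi_N(L+1)-z\Phi_N(L)=\big[\Phi_N(L+1)-\Phi_{N+1}(L+1)\big]+z^{N+1}\,\overline{\big[\Phi_{N+1}(N-L)-\Phi_N(N-L)\big]}.
\]
With $d=\min(L,N-1-L)$, Eq.~(\ref{two-bounds}) applies at both lengths $L+1$ and $N-L$. The right-hand side therefore has modulus at most $(8/\pi)\,d^{-1-c}\le3\,d^{-1-c}$.
\hfill$\square$

\subsection{Proof of Theorems~\ref{thm-fred} and~\ref{thm-pv}}

{\bf Proof of Theorem~\ref{thm-fred}.}---(i) Set $C=(2+6/c)/|\zeta|\ge1$. We claim that
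\begin{equation}\label{tail}
|F_N(b)-F_N(a)|\le CR^{-c}\qquad\text{whenever }1\le R\le a\le b\le N-R.
\end{equation}
For $b-a\le1$ this follows from the first bound in Eq.~(\ref{two-bounds}). For $b-a>1$, we telescope:
\[
\zeta\int_a^bdL\,\Phi_N(L)=\int_a^{b-1}dL\,\big[\Phi_N(L+1)-z\Phi_N(L)\big]+\int_a^{a+1}dL\,\Phi_N(L)-z\int_{b-1}^bdL\,\Phi_N(L).
\]
By Proposition~\ref{prop-shift}, the first term on the right has modulus at most $6\int_R^\infty ds\,s^{-1-c}=6R^{-c}/c$. Each of the other two has modulus at most $R^{-c}$. This proves Eq.~(\ref{tail}). Taking $R=1$ and using $|\Phi_N|\le1$ on the two remaining unit intervals, we also get $|F_N|\le C+2$ on $[0,N]$.

(ii) The Fredholm determinant is continuous in trace norm~\cite{Simon}, so Eq.~(\ref{trace}) gives $\Phi_N(L)\to\Phi_\infty(L)$ for each $L$. By bounded convergence, $F_N(x)\to F_\infty(x)=\int_0^xdL\,\Phi_\infty(L)$ for each $x$. Letting $N\to\infty$ in Eq.~(\ref{tail}) shows that $F_\infty$ satisfies Cauchy's criterion at infinity. Hence $J=\lim_{x\to\infty}F_\infty(x)$ exists, and $|J-F_\infty(R)|\le CR^{-c}$ for $R\ge1$.

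(iii) Fix $R\ge1$ and let $N\ge2R$. Using Eq.~(\ref{tail}) on $[R,N-R]$ and $|F_N|\le C+2$ elsewhere,
\[
\Big|\frac1N\int_0^Ndx\,F_N(x)-F_N(R)\Big|\le CR^{-c}+\frac{4(C+2)R}{N}.
\]
Let $N\to\infty$ and then $R\to\infty$. By (ii), $N^{-1}\int_0^Ndx\,F_N(x)\to J$. The last term of Eq.~(\ref{master}) has modulus at most $(C+2)^2/N$. Therefore $|\zeta|^2S_N(\omega)\to2\re J$.
\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm-pv}.}---The classical identity of Jimbo, Miwa, M\^ori and Sato~\cite{JMMS} states that
\begin{equation}\label{jmms}
\Phi_\infty\Big(\frac{\lambda}{2\pi}\Big)=\exp\left(\int_0^\lambda\frac{dt}{t}\,\sigma_0(t;\zeta)\right),\qquad\lambda\ge0,
\end{equation}
with $\sigma_0$ specified by Eqs.~(\ref{pv}) and~(\ref{bc}). Appendix~\ref{app} verifies it for $\zeta=1-e^{i\omega}$, $0<\omega<\pi$, together with the uniqueness and analyticity of $\sigma_0$. Substituting $L=\lambda/2\pi$ and $|\zeta|^2=4\sin^2(\omega/2)$ into Eq.~(\ref{law-fred}) gives Eq.~(\ref{law-pv}).
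\hfill$\square$

\appendix
\section{Painlev\'e V representation of the sine-kernel determinant}\label{app}

Equation~(\ref{jmms}) is often stated for real $\zeta$, so we include a derivation which covers the values needed here. Nothing in this appendix is new. Part (ii) follows the method of Tracy and Widom~\cite{TW}; for parts (i) and (iii), compare Section~4.3 and Appendix~B of Ref.~\cite{RK}.

Let $0<\omega<\pi$ and $\gamma=\zeta/2\pi$. Then $D(t)=\Phi_\infty(t/2\pi)$ equals $\det(1-\hat k)$, where $\hat k$ acts on $L^2(-t/2,t/2)$ with kernel $2\gamma\sin((x-y)/2)/(x-y)$. Put $\sigma=tD'/D$. Since $D(0)=1$, it suffices to show that $\sigma$ is analytic along $[0,\infty)$ and is the only analytic solution of Eqs.~(\ref{pv}) and~(\ref{bc}).

\medskip
(i) {\it Analyticity and boundary condition.} By Eq.~(\ref{trace}), $0\le\hat K_\infty^L\le1$. By Eq.~(\ref{factor}), $|1-\zeta\mu|\ge\cos(\omega/2)>0$ for $\mu\in[0,1]$. Thus $1-\hat k$ is invertible and $D(t)\ne0$ for $t\ge0$. The Fredholm series shows that $D$ is entire and that $D(t)=1-\gamma t+\mathcal O(t^3)$. Hence $\sigma$ is analytic along $[0,\infty)$ and satisfies Eq.~(\ref{bc}).

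\medskip
(ii) {\it Differential equation.} Let $Q=(1-\hat k)^{-1}e^{ix/2}$, and let $G(x,y)$ be the kernel of $\hat G=(1-\hat k)^{-1}\hat k$. Both are smooth in all variables, including $t$, and $G(x,y)=G(y,x)=G(-x,-y)$. Define
\[
p=Q(t/2),\qquad q=Q(-t/2),\qquad h=G(t/2,t/2),\qquad r=G(t/2,-t/2).
\]
Differentiating the determinant with respect to the endpoints gives $D'/D=-h$. If $X$ denotes multiplication by $x$, the identity $[X,\hat G]=(1-\hat k)^{-1}[X,\hat k](1-\hat k)^{-1}$ reads
\begin{equation}\label{res}
i(x-y)\,G(x,y)=\gamma\big(Q(x)Q(-y)-Q(-x)Q(y)\big).
\end{equation}
Differentiating $Q=e^{ix/2}+\hat kQ$ in $x$, with an integration by parts, and in $t$, we find
\begin{equation}\label{dQ}
\partial_xQ=\tfrac i2Q-G(x,t/2)\,p+G(x,-t/2)\,q,\qquad
2\,\partial_tQ=G(x,t/2)\,p+G(x,-t/2)\,q.
\end{equation}
At the endpoints this yields $p'=ip/4+rq$ and $q'=-iq/4+rp$. Next, take $x=t/2$ in Eq.~(\ref{res}). Setting $y=-t/2$, or letting $y\to t/2$ and using Eq.~(\ref{dQ}), gives respectively
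\[
itr=\gamma(p^2-q^2),\qquad h=\gamma pq-tr^2.
\]
It follows that $(pq)'=r(p^2+q^2)$ and $(tr)'=\gamma(p^2+q^2)/2$. Since $\sigma=-th=-\gamma tpq+(tr)^2$,
\[
\sigma'=-\gamma pq,\qquad\sigma-t\sigma'=(tr)^2,\qquad\sigma''=-\gamma r(p^2+q^2).
\]
Therefore
\[
(t\sigma'')^2=(tr)^2\big[\gamma^2(p^2-q^2)^2+4\gamma^2p^2q^2\big]=(\sigma-t\sigma')\big(t\sigma'-\sigma+4(\sigma')^2\big),
\]
which is Eq.~(\ref{pv}).

\medskip
(iii) {\it Uniqueness.} Insert a series $\sum_{m\ge1}a_mt^m$ with $a_1=-\gamma$ and $a_2=-\gamma^2$ into Eq.~(\ref{pv}). For $m\ge3$, the coefficient of $t^m$ is
\[
4(m-1)(ma_2+a_1^2)\,a_m=-4\gamma^2(m-1)^2a_m
\]
plus a polynomial in $a_1,\dots,a_{m-1}$. As $\gamma\ne0$, every $a_m$ is determined.

\end{document}
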